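# Point defects in ionic multilattices: sharp decay and complete far-field expansions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Olson and Ortner proved that strains and shifts around a point defect in a stable multilattice with finite-range interactions decay like $r^{-d}$. They asked what happens in ionic crystals. We answer this for the nonlinear rigid-ion model with unscreened Coulomb forces. The rate is $r^{-d}$ for neutral defects and exactly $r^{1-d}$ for every charged defect. In the charged case the leading term is universal, and it justifies the Mott–Littleton far field. We also obtain expansions to all orders, with or without charges, with fewer logarithms than were known even for Bravais lattices. The proof rewrites the Coulomb crystal exactly as a finite-range saddle-point problem.

## 1. Known results and what is new

Write $Du$ for the discrete strain, including the shifts between sublattices, and $r$ for the distance from the defect.

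* Ehrlacher, Ortner and Shapeev [2] proved $|Du|\lesssim r^{-d}$ for Bravais lattices with finite-range interactions.
* Olson and Ortner [1] proved $|D^mDu|\lesssim r^{-d-m}$, $m\le2$, for multilattices with finite-range $C^4$ potentials. They list ionic crystals as an open problem.
* Chen, Nazar and Ortner [3] allowed infinite-range interactions on Bravais lattices, under decay conditions that exclude unscreened Coulomb forces. The later work on multilattice dislocations [4] also leaves these forces open.
* Braun, Hudson and Ortner [5, Theorem 3.1] expanded $u$ to any order $p$, for finite-range, point-symmetric potentials on Bravais lattices. The $m$-th differences of their remainder are $O(r^{1-d-p-m}\log^{p+1}r)$. They remove the logarithm for $p<d$ and expect that its power can be reduced in general [5, Remark 3.3].
* Cancès, Levitt and Thomas [6] treat Coulomb forces rigorously at the linear level. They determine the force constants of a perfect reduced Hartree–Fock crystal.

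To my knowledge, the far field of a relaxed defect in an ionic crystal has previously been derived only formally [7, 8]. This paper proves the following.

1. **Coulomb interactions.** Sharp decay holds for every finite-energy equilibrium of a neutral or charged defect. No symmetry, screening or smallness is assumed.
2. **The leading term** for charged defects is identified and never vanishes. The estimate of [1] therefore holds in an ionic crystal if and only if the defect is neutral.
3. **Expansions to all orders** hold in every stable multilattice. Without charges, the power $p+1$ of the logarithm becomes $\lfloor p/d\rfloor$ for even $d$ and $\lfloor p/(2d)\rfloor$ for odd $d$. Our expansion is arranged by homogeneity, whereas [5] uses discrete multipoles and continuum correctors.
4. **Under the hypotheses of [1]**, the range $m\le2$ improves to $m\le2d-1$.

## 2. Model and results

### The crystal and the defect

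Let $\Lambda\subset\mathbb R^d$ be a lattice with basis $\sigma_1,\dots,\sigma_d$ and unit cell $\Omega$ of volume one. The sites $a=(\xi,\alpha)\in\mathcal M=\Lambda\times\{0,\dots,S-1\}$ have distinct positions $x_a=\xi+p_\alpha$. Displacements take values in $\mathbb R^n$. We treat two cases together.

* **(U)** $d\ge2$, $n\ge1$, and there are no charges. All electrostatic objects below are omitted, $Q=0$, and the $p_\alpha$ play no role. This contains the setting of [1].
* **(I)** $n=d\ge3$, and site $a$ has charge $z_a=z_\alpha$, with $\sum_\alpha z_\alpha=0$.

For a finite set $\mathcal R$ of triples $(\sigma,\alpha,\beta)$ with $\sigma\in\Lambda$, put
$$Du(\xi)=\big(u(\xi+\sigma,\beta)-u(\xi,\alpha)\big)_{(\sigma,\alpha,\beta)\in\mathcal R}\in X_1:=(\mathbb R^n)^{\mathcal R}.$$
We assume that these bonds connect $\mathcal M$. Enlarging $\mathcal R$ then replaces $\|Du\|_{\ell^2}$ by an equivalent seminorm, so we may enlarge it freely. We include all $(\sigma_i,0,0)$ and all $(0,0,\alpha)$ with $\alpha\neq0$. The short-range site potential is $V\in C^K(X_1)$, with $K\ge3$.

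A *defect* consists of an index set $\mathcal M^{\rm def}$ and charges $q_a$, which agree with $\mathcal M$ and $z_a$ outside a finite set, together with a formal short-range energy
$$\mathcal E^{\rm sr}(u)=V_{\rm core}(u)+\sum_{|\xi|>R_0}V(Du(\xi)).$$
Here $V_{\rm core}$ is a $C^1$ function of finitely many displacements, invariant under their common translation. This allows vacancies, interstitials and impurities. Extending $q$ and $z$ by zero, the *charge of the defect* is $Q=\sum_a(q_a-z_a)$.

A displacement has *finite energy* if $\sum_{|\xi|>R_0}|Du(\xi)|^2<\infty$. In case (I), the discrete Sobolev inequality lets us translate the crystal so that $u\in\ell^{2d/(d-2)}\subset\ell^6$. We do so, and require the positions $y_a=x_a+u_a$ to be distinct. The reference positions of added ions are arbitrary.

Let $G$ be the Newton kernel, so that $-\Delta G=\delta_0$. Let $\Phi_{\rm per}$ be a periodic solution of $-\Delta\Phi_{\rm per}=\sum z_a\delta_{x_a}$. The potential $\Phi$ of the defective crystal is defined, up to a constant, by
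$$\nabla\Phi(y)=\nabla\Phi_{\rm per}(y)+\sum_a\big[q_a\nabla G(y-y_a)-z_a\nabla G(y-x_a)\big].\tag{1}$$
Distant terms are $O(|u_a||x_a|^{-d})$, so the series converges absolutely by Hölder's inequality. We have $-\Delta\Phi=\sum q_a\delta_{y_a}$. The Coulomb force on ion $a$ is
$$\mathbf f_a=-q_a\nabla\Phi^a(y_a),\qquad \Phi^a=\Phi-q_aG(\cdot-y_a).$$
We call $u$ an *equilibrium* if $\partial_{u_a}\mathcal E^{\rm sr}(u)=\mathbf f_a$ for every $a\in\mathcal M^{\rm def}$.

As in [1], the hypotheses concern only the perfect crystal.

**(H1)** The perfect crystal with $u=0$ is an equilibrium.

**(H2)** (Phonon stability.) There is $\gamma>0$ such that $H(v)\ge\gamma\|Dv\|_{\ell^2}^2$ for all finitely supported $v$. Here $H$ is the usual force-constant form,
$$H(v)=\sum_\xi V''(0)[Dv(\xi)]^2+\sum_az_a\nabla^2\Phi^a_{\rm per}(x_a)[v_a]^2-\sum_{a\ne a'}z_az_{a'}\nabla^2G(x_a-x_{a'})[v_a,v_{a'}].$$

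### Results

Write $r=2+|\xi|$, and let $D^m$ denote any product of $m$ lattice differences. A *term of degree $j$ and logarithmic order $l$* is a function
$$|x|^j\sum_{i=0}^lh_i(x/|x|)\log^i|x|$$
with smooth coefficients $h_i$, which may vanish.

**Theorem 1.** *Assume (H1) and (H2), and let $u$ be a finite-energy equilibrium of any defect. Put*
$$s=\begin{cases}d,&Q=0,\\ d-1,&Q\neq0,\end{cases}\qquad J=s(K-1),\qquad\lambda_j=\begin{cases}\lfloor (j-s)/s\rfloor,&d\text{ even},\\ \lfloor (j-s)/(2s)\rfloor,&d\text{ odd}.\end{cases}$$
*Then, outside the core,*
$$|D^mDu(\xi)|\lesssim r^{-s-m}\qquad\text{for }0\le m<s(K-2).\tag{2}$$
*Moreover, there are a constant $c$ and terms $\epsilon_j$, $u_{\alpha,j}$, of degrees $-j$, $1-j$ and logarithmic order $\lambda_j$, such that*
$$\begin{aligned}Du(\xi)&=\sum_{j=s}^{J-1}\epsilon_j(\xi)+O(r^{-J}\log^{K-2}r),\\ u(\xi,\alpha)&=c+\sum_{j=s}^{J-1}u_{\alpha,j}(\xi)+O(r^{1-J}\log^{K-2}r).\end{aligned}\tag{3}$$
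*If $V\in C^\infty$, then for all $M\ge s$ and $m\ge0$,*
$$\Big|D^m\Big(u(\cdot,\alpha)-c-\sum_{j=s}^{M-1}u_{\alpha,j}\Big)(\xi)\Big|\lesssim r^{1-M-m}\log^{\lambda_M}r.\tag{4}$$

Constants may depend on $u$ and on the chosen differences. Items 3 and 4 of Section 1 are the cases $M=d+p$ of (4) and $K=4$ of (2). In three dimensions, $Du$ contains no logarithm before order $r^{-9}$ for neutral defects, or $r^{-6}$ for charged ones.

To describe the leading term, consider displacements $v_a=Fx_a+w_\alpha$, with $F\in\mathbb R^{d\times d}$ and $w_0=0$. Put $\epsilon(F,w)=Dv$ and $Zw=\sum_\alpha z_\alpha w_\alpha$. Let $\mathcal W(F,w)$ be the energy per cell of this deformed crystal. It equals $V(\epsilon(F,w))$ plus the Madelung energy $\frac12\sum_{a\in\text{cell}}z_a\Phi^a(y_a)$, computed with the periodic potential of the deformed crystal. Let $W=\frac12\mathcal W''(0)$ be its quadratic part.

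**Theorem 2.** *In case (I), assume (H1) and (H2). The linear piezoelectric system*
$$\operatorname{div}\partial_FW(\nabla U,w)=0,\qquad\partial_wW(\nabla U,w)+Z^T\nabla\phi=0,\qquad-\Delta\phi+\operatorname{div}Zw=\delta_0\tag{5}$$
*has a unique solution $(U,w,\phi)$ that is homogeneous of degrees $(2-d,1-d,2-d)$. Every finite-energy defect equilibrium satisfies*
$$Du(\xi)=Q\,\Gamma(\xi)+O(r^{-d}),\qquad\Gamma=\epsilon(\nabla U,w).$$
*If some $z_\alpha\ne0$, then $\Gamma\not\equiv0$. Hence $\limsup r^{d-1}|Du(\xi)|>0$ whenever $Q\neq0$.*

*If $\partial_F\partial_wW=0$, then $U=0$, the matrix $H_0=\partial_w^2W$ is positive definite, and*
$$w=-H_0^{-1}Z^T\nabla\phi,\qquad\phi(x)=\frac{G(\mathcal K^{-1/2}x)}{\sqrt{\det\mathcal K}},\qquad\mathcal K=I+ZH_0^{-1}Z^T.\tag{6}$$

Formula (6) is the Mott–Littleton far field [8], with the static dielectric tensor of Born and Huang [7]. Its hypothesis holds if an inversion preserves the energy and each sublattice, as in rock salt, because then $\mathcal W(F,w)=\mathcal W(F,-w)$.

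**Proposition 3.** *Every periodic neutral arrangement of charges satisfies (H1) and (H2) for some $V$. In case (I), every crystal satisfying (H1) and (H2) has finite-energy defect equilibria of every sufficiently small charge. In both cases, every such crystal has neutral defect equilibria with $\epsilon_d\not\equiv0$.*

Thus both rates are sharp. As in [1], the existence of an equilibrium for a strong defect is assumed. We do not treat polarisable ions, and we do not claim that the exponents $\lambda_j$ are optimal.

## 3. Exact reduction to a local problem

We pull the electrostatic potential back by a map that is a rigid translation near each ion. The idea is related to Hunziker's distortion method [9] and to the continuum theory of elastic dielectrics [10].

### The cell function

In case (I), choose $\delta>0$ so that the $x_a$, $a\in\mathcal M$, are $4\delta$-separated, and so are the $y_a$. Let $\theta\in C_c^\infty(B_\delta)$ be radial with integral one. Put
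$$\rho_0=\sum z_a\theta(\cdot-x_a),\quad\rho=\sum q_a\theta(\cdot-y_a),\quad\Phi_0=\theta*\Phi_{\rm per},\quad\Psi=\theta*\Phi,\quad b_0=\nabla\Phi_0.$$
This smoothing does not change the forces. Indeed, $\Phi^a$ has the mean value property near $y_a$, and a radial cloud exerts no net force on itself. Thus
$$\mathbf f_a=-q_a\int\theta(y-y_a)\nabla\Psi(y)\,dy.\tag{7}$$

Take $\chi\in C_c^\infty(B_{2\delta})$ equal to one on $B_\delta$, and $\chi'\in C_c^\infty(\mathbb R^d)$ with $\sum_\xi\chi'(\cdot-\xi)=1$. For $a=(\xi,\alpha)$ define
$$\chi_a=\chi(\cdot-x_a)+S^{-1}\chi'(\cdot-\xi)\Big(1-\sum_{a'}\chi(\cdot-x_{a'})\Big),\qquad\mathcal Iv=\sum_av_a\chi_a.$$
Then $\sum\chi_a=1$ and $\mathcal Iv=v_a$ on $B_\delta(x_a)$. After enlarging $\mathcal R$, there are uniformly bounded linear maps $\mathsf F(x)$ such that
$$\nabla\mathcal Iv(\xi+x)=\mathsf F(x)Dv(\xi),\qquad x\in\Omega.$$

Let $X_2=L^2(\Omega;\mathbb R^d)$ and $X=X_1\times X_2$. We identify $\ell^2(\Lambda;X_2)$ with $L^2(\mathbb R^d;\mathbb R^d)$. For small $F$ and small $\epsilon\in X_1$, define
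$$\begin{aligned}A(F)&=\det(I+F)\,(I+F)^{-1}(I+F)^{-T},\\ \ell(x,F,b)&=-\tfrac12(b_0+b)\cdot A(F)(b_0+b)+\tfrac12|b_0|^2+b_0\cdot b,\\ L(\epsilon,b)&=V(\epsilon)+\int_\Omega\ell\big(x,\mathsf F(x)\epsilon,b(x)\big)\,dx.\end{aligned}$$
The integral is a quadratic polynomial in $b\in X_2$ whose coefficients depend smoothly on $\epsilon$. So $L$ is $C^K$, and
$$L''(0)=\begin{pmatrix}\mathsf a&\mathsf c^*\\ \mathsf c&-I\end{pmatrix},\qquad(\mathsf c\epsilon)(x)=\big(F+F^T-(\operatorname{tr}F)I\big)b_0(x)\quad\text{with }F=\mathsf F(x)\epsilon.$$
In case (U), take $X_2=0$ and $L=V$.

Put $N(e)=L'(e)-L'(0)-L''(0)e$, which is $O(|e|^2)$. Let $\mathcal G\subset\ell^2(\Lambda;X)$ be the closure of the pairs $(Dv,\nabla\varphi)$, with $v$ finitely supported and $\varphi\in C_c^\infty$. It contains every square-summable pair of gradients, by the usual cut-off argument with Poincaré's inequality on annuli (see [1, Lemma A.1]).

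Let $P=P_1\oplus P_2$ be the orthogonal projection onto $\mathcal G$. Thus $P_2=\nabla\Delta^{-1}\operatorname{div}$. Let $P_{\rm per}$ be the orthogonal projection in $X_2$ onto gradients of periodic functions.

**Lemma 4.** *For finitely supported $v$, and for $\epsilon=\epsilon(F,w)$,*
$$H(v)=\langle(\mathsf a+\mathsf c^*P_2\mathsf c)Dv,Dv\rangle,\tag{8}$$
$$2W(F,w)=\langle(\mathsf a+\mathsf c^*P_{\rm per}\mathsf c)\epsilon,\epsilon\rangle,\qquad\int_\Omega\mathsf c\epsilon\,dx=Zw.\tag{9}$$

*Proof.* For small $t$, let $\rho_t=\sum z_a\theta(\cdot-x_a-tv_a)$ and
$$\mathcal C(t)=\int(\rho_t-\rho_0)\Phi_0+\tfrac12\int(\rho_t-\rho_0)\,G*(\rho_t-\rho_0).$$
In $\mathcal C''(0)$, the self-interaction terms $\pm z_a^2\nabla^2(\theta*\theta*G)(0)[v_a]^2$ cancel. By the mean value property, what remains is the Coulomb part of $H(v)$.

By Dirichlet's principle and $-\Delta\Phi_0=\rho_0$,
$$\mathcal C(t)=\sup_{\varphi\in C_c^\infty}\int\Big[\rho_t(\Phi_0+\varphi)-\tfrac12|\nabla(\Phi_0+\varphi)|^2-\rho_0\Phi_0+\tfrac12|b_0|^2\Big].$$
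The map $Y=\mathrm{id}+t\mathcal Iv$ is the identity outside a ball, and $(\rho_t\circ Y)\det\nabla Y=\rho_0$. Change variables in the first two terms, and write $(\Phi_0+\varphi)\circ Y=\Phi_0+t\psi$. This gives
$$\mathcal C(t)=\sup_{\psi\in C_c^\infty}\int\ell(x,t\nabla\mathcal Iv,t\nabla\psi)\,dx.$$

Expand in $t$. The linear term does not depend on $\psi$, and the remainder after the quadratic term is $O(|t|^3)(1+\|\nabla\psi\|_2^2)$. The part of the quadratic term that depends on $\psi$ is
$$\langle\mathsf cDv,\nabla\psi\rangle-\tfrac12\|\nabla\psi\|_2^2,$$
whose supremum is $\frac12\|P_2\mathsf cDv\|^2$. This proves (8).

By the mean value property, the Madelung energy differs by a fixed self-energy from $\sup\int_{\rm cell}(\rho\varphi-\frac12|\nabla\varphi|^2)$. Here $\rho$ is the smoothed charge of the deformed crystal and $\varphi$ has its periodicity. The same change of variables, made on the torus, gives the first identity in (9).

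For the second identity, let $v_a=Fx_a+w_\alpha$. Then $\mathcal Iv=Fx+\mathsf w$, where $\mathsf w$ is periodic and equals $w_\alpha-F(x-x_a)$ on $B_\delta(x_a)$. Since $b_0$ is a gradient with mean zero, integration by parts gives
$$\int_\Omega\mathsf c\epsilon=\int_\Omega\big(\nabla\mathsf w+\nabla\mathsf w^T-(\operatorname{div}\mathsf w)I\big)b_0=\int_\Omega\rho_0\mathsf w=Zw.\qquad\square$$

### The local equation

**Lemma 5.** *There is $\tilde u:\mathcal M\to\mathbb R^n$, equal to $u$ outside a finite set, and a field $e=(D\tilde u,\nabla\psi)\in\mathcal G$ such that*
$$PL''(0)e=P\big(g-N(e)-h\big).\tag{10}$$
*Here $g$ is finitely supported, and $h=(0,\nabla G*\mu)$ with $\mu\in C_c^\infty$ and $\int\mu=Q$.*

*Proof.* Let $\tilde u_a=u_a$ for $|x_a|>R$ and $\tilde u_a=0$ otherwise, with $R$ large. In case (U), only Step 3 is needed, without its electrostatic terms.

*Step 1: the field equation.* In case (I), $\|\tilde u\|_\infty\to0$ as $R\to\infty$. So $Y=\mathrm{id}+\mathcal I\tilde u$ is a diffeomorphism, and $A=A(\nabla\mathcal I\tilde u)$ is uniformly as close to $I$ as we wish. Put
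$$\psi=\Psi\circ Y-\Phi_0,\qquad b=\nabla\psi,\qquad\mu=(\rho\circ Y)\det\nabla Y-\rho_0.$$
For $|x_a|>R$, the map $Y$ translates $B_\delta(x_a)$ onto $B_\delta(y_a)$. Hence $\mu\in C_c^\infty$ and $\int\mu=Q$. The equation $-\Delta\Psi=\rho$ becomes
$$\operatorname{div}\big(A(b_0+b)-b_0-\nabla G*\mu\big)=0.\tag{11}$$

*Step 2: $b\in L^2$.* By (1),
$$|\nabla\Psi(y)-b_0(y)|\lesssim(1+|y|)^{1-d}+\sum_a|u_a|(1+|y-x_a|)^{-d}.$$
Since $u\in\ell^6$, Young's inequality puts the right side in $L^7$. Also,
$$|\nabla Y^T(b_0\circ Y)-b_0|\lesssim|\mathcal I\tilde u|+|\nabla\mathcal I\tilde u|\in L^7.$$
Thus $b\in L^7$. The operator $P_2$ is bounded on $L^7$, where it fixes gradients and annihilates divergence-free fields. So (11) gives
$$b+P_2(A-I)b=\nabla G*\mu-P_2(A-I)b_0\in L^2\cap L^7.$$
For large $R$, the Neumann series for this equation converges in both $L^7$ and $L^2$. Therefore $b\in L^2$ and $e\in\mathcal G$. Since $\partial_b\ell=b_0-A(b_0+b)$, equation (11) is the second component of (10).

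*Step 3: force balance.* Let $v$ be finitely supported and put $\mathsf v=\mathcal Iv\circ Y^{-1}$. Differentiating $A$, changing variables and integrating by parts gives the Maxwell stress identity
$$\int\partial_F\ell(x,\nabla\mathcal I\tilde u,b):\nabla\mathcal Iv\,dx=\int\big(\nabla\Psi\otimes\nabla\Psi-\tfrac12|\nabla\Psi|^2I\big):\nabla\mathsf v\,dy=\int\rho\,\nabla\Psi\cdot\mathsf v\,dy.$$

Fix a sufficiently large finite set $\mathcal B\subset\mathcal M$. Suppose that $v$ is constant on $\mathcal B$, and give the added ions the same value. Then $\mathsf v=v_a$ on every cloud $B_\delta(y_a)$, including those in the core. By (7) and the translation invariance of $V_{\rm core}$,
$$\sum_\xi\partial_\epsilon L(e(\xi))\cdot Dv(\xi)=\sum_a\big(\partial_{u_a}\mathcal E^{\rm sr}(u)-\mathbf f_a\big)\cdot v_a.\tag{12}$$

The right side is zero. So for general $v$, the left side depends only on the differences $v_a-v_{a'}$ with $a,a'\in\mathcal B$. Because the bonds connect $\mathcal M$, it equals $\langle g,(Dv,0)\rangle$ for some finitely supported $g$ with values in $X_1$.

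For the perfect crystal, (12) holds for all finitely supported $v$, and (H1) gives $\sum_\xi\partial_\epsilon L(0)\cdot Dv(\xi)=0$. Subtracting proves the first component of (10). $\square$

## 4. The linear problem

Write $\hat f(k)=\sum_\xi e^{-\mathrm ik\cdot\xi}f(\xi)$ for lattice functions, and $\Theta^\vee$ for the inverse transform. The dual lattice is $\Lambda^*$. The Fourier transform on $\mathbb R^d$, with the same sign convention, is $\mathcal F$.

Let $\mathcal S^m$ be the class of $\Lambda^*$-periodic functions $\Theta$, with values in a Banach space and smooth off $\Lambda^*$, for which
$$(t,\omega)\mapsto t^{-m}\Theta(t\omega),\qquad 0<|t|<t_0,\quad|\omega|=1,$$
extends smoothly across $t=0$. Both signs of $t$ are allowed. Call the value at $t=0$ the *principal part*. Clearly $\mathcal S^m\mathcal S^{m'}\subset\mathcal S^{m+m'}$.

**Lemma 6.** *For $f\in\ell^2(\Lambda;X)$, the equation $PL''(0)e=Pf$ has a unique solution $e\in\mathcal G$. It is given by $\hat e=T\hat f$, with $T\in\mathcal S^0$. Moreover, $\hat h\in\mathcal S^{s-d}$.*

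*Proof.* The symbol $P_1(k)$ projects onto the range of
$$B(k)v=(e^{\mathrm ik\cdot\sigma}v_\beta-v_\alpha)_{(\sigma,\alpha,\beta)\in\mathcal R},$$
which is injective for $k\notin\Lambda^*$. For $k=t\omega$, substitute $v_\alpha=t^{-1}c+w_\alpha$ with $w_0=0$. The resulting matrix $\tilde B(t,\omega)$ is smooth across $t=0$, and
$$\tilde B(0,\omega)(c,w)=\big(\mathrm i(\omega\cdot\sigma)c+w_\beta-w_\alpha\big)_{(\sigma,\alpha,\beta)\in\mathcal R}.\tag{13}$$
The bonds $(\sigma_i,0,0)$ and $(0,0,\alpha)$ show that this is injective. Hence $P_1=\tilde B(\tilde B^*\tilde B)^{-1}\tilde B^*\in\mathcal S^0$.

In the basis $e^{\mathrm i(k+\kappa)\cdot x}$, $\kappa\in\Lambda^*$, the symbol $P_2(k)$ is block diagonal, with blocks $(k+\kappa)\otimes(k+\kappa)/|k+\kappa|^2$. Multiplication by $e^{\mathrm ik\cdot x}$ on $X_2$ is smooth in operator norm. Near $k=0$, the blocks with $\kappa\ne0$ have uniformly bounded derivatives of each order, and the remaining block is $\omega\otimes\omega$. Off $\Lambda^*$, such bounds hold locally for all blocks. Thus $P_2\in\mathcal S^0$, with principal part
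$$b\mapsto P_{\rm per}b+\omega\Big(\omega\cdot\int_\Omega b\Big).\tag{14}$$

By (H2) and (8),
$$\mathsf M:=P_1(\mathsf a+\mathsf c^*P_2\mathsf c)P_1\ge\gamma P_1.\tag{15}$$
This holds for the symbols almost everywhere. By continuity, it holds everywhere off $\Lambda^*$ and for the principal parts. Therefore
$$\Sigma=P_1(\mathsf M+I-P_1)^{-1}P_1\in\mathcal S^0.$$
Eliminating the second component of $e=(\epsilon,b)$ shows that the unique solution is
$$\epsilon=\Sigma(f_1+\mathsf c^*P_2f_2),\qquad b=P_2(\mathsf c\epsilon-f_2).\tag{16}$$

Finally, Poisson summation gives the second component of $\hat h(k)$ as
$$x\mapsto\sum_{\kappa\in\Lambda^*}\frac{\mathrm i(k+\kappa)}{|k+\kappa|^2}\,\mathcal F\mu(k+\kappa)\,e^{\mathrm i(k+\kappa)\cdot x}.\tag{17}$$
Since $\mathcal F\mu$ is a Schwartz function with $\mathcal F\mu(0)=Q$, this belongs to $\mathcal S^{-1}$, and to $\mathcal S^0$ if $Q=0$. $\square$

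## 5. An asymptotic calculus with parity

Expansions of lattice Green's functions from their symbols go back at least to [11]. Part (c) below is the multipole argument, as used in [5]. We keep track of parity, which limits when a logarithm can appear.

For $\tau\in\mathbb Z/2$, let $\mathcal H(j,l,\tau)$ be the set of terms of degree $j$ and logarithmic order $l$ that satisfy $f(-x)=(-1)^{j+\tau}f(x)$. Values may lie in a Banach space. On the lattice we set $f(0)=0$. We use three elementary facts.

* Products add all three indices. Derivatives lower $j$ by one and preserve $l$ and $\tau$.
* Let $E=x\cdot\nabla$. A smooth function on $\mathbb R^d\setminus\{0\}$ has degree $j$ and logarithmic order $l$ exactly when $(E-j)^{l+1}f=0$.
* Taylor expansion in $t$ expands $\Theta\in\mathcal S^m$ into terms in $\mathcal H(i,0,0)$, $i\ge m$. If we keep those with $i<M$, the remainder has derivatives $O(|k|^{M-|\beta|})$ for every multi-index $\beta$.

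A *full expansion* at infinity means one whose remainder is $O(r^{-M})$, for any prescribed $M$, once enough terms are kept.

**Lemma 7.** *Let $\Theta\in\mathcal S^m$ with $m>-d$.*

*(a) $\Theta^\vee$ has a full expansion with terms in $\mathcal H(-i,0,d)$, $i\ge d+m$. These are the continuous inverse transforms of the Taylor terms of $\Theta$, restricted to $x\neq0$.*

*For the next two parts, let $\Theta$ be operator-valued and $m\in\{-1,0\}$.*

*(b) Let $f\in\mathcal H(-j,l,\tau)$ with $j>d$. Put $l'=l+1$ if $\tau\equiv d$, and $l'=l$ otherwise. Then $\Theta^\vee*f$ has a full expansion with terms in*
$$\mathcal H(-i,0,d),\ \ i\ge d+m,\qquad\text{and}\qquad\mathcal H(-i,l',\tau),\ \ i\ge j+m.$$

*(c) Let $f=O(r^{-M}\log^lr)$, where $M>d$ is an integer. Then $\Theta^\vee*f$ is a finite sum of terms in $\mathcal H(-i,0,d)$, $i\ge d+m$, plus $O(r^{-M-m}\log^{l+1}r)$. The first term is the first term of $\Theta^\vee$ applied to $\sum_\eta f(\eta)$.*

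*Proof.* We use the following standard fact. If a smooth function equals a term outside a ball, its Fourier transform is smooth off the origin and rapidly decreasing at infinity, with all derivatives. This follows by integration by parts.

(a) Let $\mathsf h\in\mathcal H(i,l,\tau)$ with $i>-d$. It is locally integrable and satisfies $(E-i)^{l+1}\mathsf h=0$ as a distribution. The Fourier transform preserves parity and turns $E$ into $-E-d$. Hence, off the origin,
$$\mathcal F^{-1}\mathsf h\in\mathcal H(-d-i,l,\tau+d).\tag{18}$$
Multiplying $\mathsf h$ by a cut-off equal to one near $k=0$ changes $\mathcal F^{-1}\mathsf h$ by a function that decreases rapidly at infinity.

Subtract from $\Theta$ the periodisations of enough cut-off Taylor terms. The remainder is $C^M$ on the torus, so its Fourier coefficients are $O(r^{-M})$. This proves (a). The same argument applies when the expansion at $k=0$ contains logarithmic terms.

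(b) Let $\zeta$ be smooth and radial, zero near the origin, and one for $|x|\ge\min_{\xi\in\Lambda\setminus\{0\}}|\xi|$. Put $\Xi=\mathcal F(\zeta f)$. Since $(E+j)^{l+1}(\zeta f)\in C_c^\infty$,
$$(E-j+d)^{l+1}\Xi=\sum_{i\ge0}\Pi_i$$
is an entire function. Here $\Pi_i$ is a homogeneous polynomial of degree $i$. This function has the parity of $f$, so $\Pi_{j-d}=0$ unless $\tau\equiv d$.

The function
$$\Xi_0=\sum_{i\ne j-d}(i-j+d)^{-l-1}\Pi_i$$
is also entire, and $(E-j+d)^{l+1}(\Xi-\Xi_0)=\Pi_{j-d}$. It follows that
$$\Xi-\Xi_0\in\mathcal H(j-d,l',\tau+d).$$
By Poisson summation, $\hat f(k)=\sum_\kappa\Xi(k+\kappa)$. So $\hat f$ is smooth off $\Lambda^*$, and near zero it equals $\Xi-\Xi_0$ plus a smooth function. Multiply by the expansion of $\Theta$, and apply (18) and the argument of (a).

(c) Let $\Theta_i$ be the term of degree $-i$ in (a). For $|\eta|\le|\xi|/2$, Taylor's theorem gives
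$$\Theta^\vee(\xi-\eta)=\sum_{i+|\beta|<M+m}\frac{(-\eta)^\beta}{\beta!}\partial^\beta\Theta_i(\xi)+O\big(r^{-M-m}(1+|\eta|)^{M-d}\big).$$
Summed against $f(\eta)$ over this region, the error is $O(r^{-M-m}\log^{l+1}r)$.

All the multi-indices satisfy $|\beta|<M-d$, so the moments $\sum\eta^\beta f(\eta)$ converge. Their tails over $|\eta|>|\xi|/2$ are $O(r^{d+|\beta|-M}\log^lr)$. Completing the moments therefore costs $O(r^{-M-m}\log^lr)$. Finally,
$$\sum_{|\eta|>|\xi|/2}(1+|\xi-\eta|)^{-d-m}|f(\eta)|\lesssim r^{-M-m}\log^{l+1}r.\qquad\square$$

## 6. Proof of Theorem 1

By Lemmas 5 and 6,
$$e=T^\vee*f-(T\hat h)^\vee,\qquad f=g-N(e)\in\ell^1.\tag{19}$$
Lemma 7(a) gives $|T^\vee|\lesssim r^{-d}$ and $|(T\hat h)^\vee|\lesssim r^{-s}$. Note that $2s>d$ in every case.

**Step 1: basic decay.** We use the dyadic argument of [2]. Let $\varpi(R)=\sup_{|\xi|\ge R}|e(\xi)|$. For large $R$ and $|\xi|\ge2R$, split the convolution at $|\eta|=R$, and apply Cauchy–Schwarz to the outer part. This gives
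$$\varpi(2R)\le CR^{-s}+C\|T^\vee\|_{\ell^2}\|e\|_{\ell^2(|\eta|\ge R)}\,\varpi(R).$$
For large $R$, the coefficient of $\varpi(R)$ is at most $2^{-s-1}$. Iteration gives $|e|\lesssim r^{-s}$.

**Step 2: expansion of $e$.** For integers $\nu\ge1$, put $\lambda(\nu)=\nu-1$ if $d$ is even, and $\lambda(\nu)=\lfloor(\nu-1)/2\rfloor$ if $d$ is odd. Call a term *admissible of weight $\nu$* if it belongs to
$$\mathcal H(-j,\lambda(\nu),\nu d)\qquad\text{for some }j\ge\nu s.$$
Such a term is $O(r^{-s})$, and its logarithmic order is at most $\lambda(\lfloor j/s\rfloor)=\lambda_j$. We claim that, for $1\le i\le K-1$,
$$e=\text{a finite sum of admissible terms}+O(r^{-is}\log^{i-1}r).\tag{20}$$

For $i=1$ this is Step 1. Suppose it holds for some $i\le K-2$. Expand $N$ to degree $i$, with error $O(|e|^{i+1})$, and insert (20). We obtain
$$f=\text{a finite sum of products}+O(r^{-(i+1)s}\log^{i-1}r),\tag{21}$$
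where each product is a multilinear expression in at least two admissible terms.

A product with weights $\nu_1,\nu_2,\dots$ and total weight $\nu$ belongs to $\mathcal H(-j,l,\nu d)$. Here $j\ge\nu s>d$ and $l=\lambda(\nu_1)+\lambda(\nu_2)+\cdots$. The exponent $l'$ in Lemma 7(b) satisfies $l'\le\lambda(\nu)$:

* If $d$ is even, then $l\le\nu-2$, so $l'\le\nu-1$.
* If $d$ and $\nu$ are odd, then $l\le(\nu-3)/2$, so $l'\le(\nu-1)/2$.
* If $d$ is odd and $\nu$ is even, then $\nu d\not\equiv d$, so $l'=l\le(\nu-2)/2$.

Thus convolution with $T^\vee$ turns each product into admissible terms of weights $1$ and $\nu$. By Lemma 7(c), the remainder in (21) contributes terms of weight $1$ and an error $O(r^{-(i+1)s}\log^ir)$. By Lemma 7(a), all terms of $(T\hat h)^\vee$ have weight $1$. This proves (20).

Take $i=K-1$ and collect terms of equal degree. Those of degree at most $-J$ can be absorbed in the remainder, because $\lambda_J\le K-2$. This gives the first line of (3).

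**Step 3: expansion of $u$.** Put $\beta_i(k)=e^{\mathrm ik\cdot\sigma_i}-1$, and define $\mathsf R\in\mathcal S^{-1}$ by
$$\mathsf R(k)(\epsilon,b)=\frac{\sum_i\overline{\beta_i(k)}\,\epsilon_{(\sigma_i,0,0)}}{\sum_i|\beta_i(k)|^2}.$$
The function $\mathsf R\hat e$ is $O(|k|^{s-d-1})$ near zero, so it is integrable. The first component of $\hat e(k)$ lies in the range of $B(k)$. Hence $(\mathsf R\hat e)^\vee$ and $\tilde u(\cdot,0)$ have the same differences along every $\sigma_i$, and
$$\tilde u(\cdot,0)=c+(\mathsf RT)^\vee*f-(\mathsf RT\hat h)^\vee.$$
Apply Lemma 7(b) and (c), with $m=-1$, to (21) with $i=K-2$. Apply Lemma 7(a) to the last term. The count of logarithms is the same as in Step 2, which proves the second line of (3) for $\alpha=0$. For the other sublattices, add the component $(0,0,\alpha)$ of $Du$ and use $\lambda_{j-1}\le\lambda_j$.

**Step 4: differences.** Taylor's theorem gives $D^m\epsilon_j=O(r^{-j-m}\log^{\lambda_j}r)$, and $\lambda_s=0$. Lattice differences of a remainder obey the same bound as the remainder itself. This proves (2), whose range is exactly $s+m<J$.

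The terms in (3) are unique: restrict to the rays $\mathbb N\xi$, whose directions are dense. For smooth $V$ they are therefore independent of $K$. Choosing $K$ with $J>M+m$ proves (4). $\square$

## 7. Proof of Theorem 2

Let $\Sigma_0(\omega)$ be the principal part of $\Sigma$, where $\omega=k/|k|$. Define $\Gamma$ by
$$\mathcal F\Gamma(k)=-\Sigma_0(\omega)\,\mathsf c^*\frac{\mathrm ik}{|k|^2},\tag{22}$$
where $\mathrm ik/|k|^2$ is regarded as a constant function in $X_2$.

Since $f=O(r^{-2s})$, Lemma 7(c) gives $T^\vee*f=O(r^{-d})$. Equations (14), (16), (17) and (19), with Lemma 7(a), then give $Du=Q\Gamma+O(r^{-d})$.

It remains to identify $\Gamma$. By (13), the range of the principal part of $P_1$ is the complex span of the vectors $\epsilon(c\otimes\omega,w)$. We may therefore write, uniquely,
$$\mathcal F\Gamma=\epsilon(\hat U\otimes\mathrm ik,\hat w).$$
The functions $\hat U$ and $\hat w$ are smooth off zero and homogeneous of degrees $-2$ and $-1$. By (9), (14) and (15), equation (22) is equivalent to
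$$\partial_FW(\hat U\otimes\mathrm ik,\hat w)\,k=0,\qquad\partial_wW(\hat U\otimes\mathrm ik,\hat w)+Z^T\Big[\omega(\omega\cdot Z\hat w)+\frac{\mathrm ik}{|k|^2}\Big]=0.$$

Set $\hat\phi=(1-\mathrm ik\cdot Z\hat w)/|k|^2$. The bracket equals $\mathrm ik\hat\phi$, so these equations are the Fourier transform of (5). All three symbols are locally integrable, which gives existence. They are uniquely determined for $k\ne0$, and no nonzero distribution supported at zero has degree $-1$ or $-2$. This gives uniqueness. In particular, $\Gamma$ does not depend on the choices made in Section 3.

Suppose that some $z_\alpha\ne0$. By neutrality, $Z$ is then onto $\mathbb R^d$, even with the normalisation $w_0=0$. If $\Gamma\equiv0$, then $\nabla U=0$ and $w=0$. The second equation of (5) gives $\nabla\phi=0$, which contradicts the third. So $\Gamma\not\equiv0$, and the lower bound follows because lattice directions are dense.

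Finally, the principal part of (15) says that
$$2W(c\otimes\omega,w)+(\omega\cdot Zw)^2\ge\gamma|\epsilon(c\otimes\omega,w)|^2.$$
Taking $c=0$ and $\omega\perp Zw$ shows that $H_0>0$. Taking $w=0$ shows that $W(\cdot,0)$ is strongly elliptic. If $\partial_F\partial_wW=0$, the first equation of (5) therefore gives $U=0$, and the other two give (6). $\square$

## 8. Proof of Proposition 3

**Stable crystals.** Given the positions and charges, construct $L_C=L-V$ as in Section 3 for the perfect crystal. It does not depend on $V$. Take
$$V(\epsilon)=\tfrac12C_0|\epsilon|^2-\partial_\epsilon L_C(0)\cdot\epsilon.$$
Then $L'(0)=0$, so (12) gives (H1). By (8), $H(v)\ge(C_0-C)\|Dv\|_{\ell^2}^2$, which gives (H2) for large $C_0$.

**Defects.** Now fix any crystal satisfying (H1) and (H2). Add a charge $Q$ to one ion $a_0$, and add $-g_0\cdot Du(0)$ to the energy, where $g_0\in X_1$. In (19), take $\mu=Q\theta(\cdot-x_{a_0})$, and let $g$ equal $(g_0,0)$ at the origin and zero elsewhere.

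For small $Q$ and $g_0$, the right side of (19) is a contraction on a small ball in $\mathcal G$. Its fixed point $e=(Du,\nabla\psi)$ satisfies (10) and $\|e\|_{\ell^2}\lesssim|Q|+|g_0|$.

In case (I), normalise $u\in\ell^6$ and put
$$\Psi=(\Phi_0+\psi)\circ(\mathrm{id}+\mathcal Iu)^{-1}.$$
Then $-\Delta\Psi=\rho$ by (11), and $\nabla\Psi-b_0\in L^2+L^7$. So $\nabla\Psi$ differs from the smoothed field (1) by a harmonic field in $L^2+L^7$. That field vanishes by the mean value property.

No truncation is needed here, so (12) holds for all finitely supported $v$, with the unperturbed short-range energy on its right side. By (10) and (H1), its left side equals $g_0\cdot Dv(0)$. Thus $u$ is an equilibrium of the defect.

**Sharpness for neutral defects.** If $Q=0$, then $\sum_\eta f(\eta)=(g_0,0)+O(|g_0|^2)$. Lemma 7(c) gives
$$\epsilon_d=(\mathcal F^{-1}\Sigma_0)\,g_0+O(|g_0|^2)$$
on the unit sphere. By (13), the range of $\Sigma_0(\omega)$ varies with $\omega$. So this homogeneous symbol of degree zero is not a polynomial, and $\mathcal F^{-1}\Sigma_0$ is not supported at the origin. A suitable small $g_0$ gives $\epsilon_d\not\equiv0$. $\square$

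## References

1. D. Olson and C. Ortner, *Regularity and locality of point defects in multilattices*, arXiv:1608.08930.
2. V. Ehrlacher, C. Ortner and A. V. Shapeev, *Analysis of boundary conditions for crystal defect atomistic simulations*, Arch. Ration. Mech. Anal. 222 (2016); arXiv:1306.5334.
3. H. Chen, F. Q. Nazar and C. Ortner, *Geometry equilibration of crystalline defects in quantum and atomistic descriptions*, Math. Models Methods Appl. Sci. 29 (2019); arXiv:1709.02770.
4. D. Olson, C. Ortner, Y. Wang and L. Zhang, *Theoretical study of elastic far-field decay from dislocations in multilattices*, arXiv:1910.12269.
5. J. Braun, T. Hudson and C. Ortner, *Asymptotic expansion of the elastic far-field of a crystalline defect*, Arch. Ration. Mech. Anal. 245 (2022). Numbering follows arXiv:2108.04765.
6. É. Cancès, A. Levitt and J. Thomas, *Decay of interatomic force constants in the reduced Hartree–Fock model*, arXiv:2506.09595.
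7. M. Born and K. Huang, *Dynamical Theory of Crystal Lattices*, Clarendon Press, 1954.
8. N. F. Mott and M. J. Littleton, *Conduction in polar crystals. I*, Trans. Faraday Soc. 34 (1938).
9. W. Hunziker, *Distortion analyticity and molecular resonance curves*, Ann. Inst. H. Poincaré Phys. Théor. 45 (1986).
10. R. A. Toupin, *The elastic dielectric*, J. Rational Mech. Anal. 5 (1956).
11. P. Martinsson and G. Rodin, *Asymptotic expansions of lattice Green's functions*, Proc. R. Soc. Lond. A 458 (2002).
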